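# Local quantum determination of cosmic topology: Unruh-DeWitt in spatially compact Milne of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an inertial Unruh-DeWitt detector, operating for an arbitrarily short proper time, determines the spatially compact Milne universe in which it resides. The detector couples to a real scalar field whose mass, twisting and state are unknown. The state need only satisfy an analyticity condition, which holds for the conformal vacuum and for all analytic Hadamard states. In every dimension, the response as a function of gap and duration fixes the age of the universe and the detector's peculiar speed. It also fixes the whole spacetime, the worldline and the twisting, up to isometry, for every worldline in $1+1$ dimensions and for almost every worldline in higher dimensions. In $3+1$ and more dimensions this includes almost every comoving detector. Counterexamples show that neither the analyticity condition nor the qualifier "almost" can be dropped. For the $(1+1)$-dimensional conformal vacuum, a single duration suffices, and for the twisted field we give closed inversion formulas at a single gap.

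## I. Introduction

A quantum state extends over all of space, and a localised probe can respond to features of the spacetime with which it has had no time to communicate. For the Unruh-DeWitt detector [1, 2], sensitivity to topology has been found in quotients of Minkowski space [3–6], in geon and related spacetimes [7, 8], and in compact cosmologies [9].

Our starting point is the work of Wilkinson and Louko [10] on a massless field in the $(1+1)$-dimensional Milne universe with circular spatial sections. They showed, by asymptotic and numerical methods, that an inertial detector in the conformal vacuum is sensitive to the size of the universe, its age and the detector's peculiar velocity. A classical observer would measure these by sending light around the universe.

Sensitivity leaves open whether the parameters can be recovered, since a change in one might be offset by changes in the others or in the state. In four dimensions the unknown is moreover a closed hyperbolic three-manifold, and such a manifold is not determined even by its full Laplace spectrum [11].

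In this paper we solve this inverse problem for Milne universes of any dimension. We prove that two experiments with the same short-time response have the same age and peculiar speed. Outside explicitly described exceptional cases, they take place on the same worldline in the same spacetime. The field states need not be known or equal. In the setting of [10] we obtain more: the response curve at one duration determines all the geometric parameters, the boundary condition and the second moments of the zero mode.

The proof has three steps. The response determines the Wightman function near the switch-on event. Analytic continuation extends this function along the worldline, where its state-independent imaginary part records the light signals that return to the detector. Finally, these echoes determine the geometry.

The continuation step is the mechanism of the Reeh-Schlieder and timelike tube theorems [12, 13], and continuation of Green's functions is an established tool in inverse problems [14]. Detectors have been used to reconstruct the local metric [15], and a proposal for inferring homology from worldline measurements appears in [16]. Conformal geometry can be recovered from nonlinear waves observed on a single curve, using controlled sources [17].

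The work closest to our last step concerns pointwise spectral data. It addresses finding a point on a known manifold [18], hearing the lengths of geodesic loops on a hyperbolic surface [19], and recovering a metric from data at every point [20]. Here the manifold is unknown, and the data come from one worldline.

Section II describes the geometry and the echoes, and section III the field and the detector. Section IV contains the main theorem and the counterexamples, section V the explicit results in $1+1$ dimensions, and section VI a discussion. The geometric proofs are in appendices A–C, and appendix D treats the conformal vacuum.

The signature is $(-,+,\dots,+)$, and $c=\hbar=1$. The spatial dimension is $n$, and $\rho=(n-1)/2$. When two experiments are compared, a tilde marks the second.

## II. The Spacetime Geometry

### A. Compact Milne Universes

Write a point inside the future light cone of $\mathbb R^{1,n}$ as $X=tx$, where $t>0$ and $x$ lies on the unit hyperboloid $H^n$. The metric is then $-dt^2+t^2ds^2_{H^n}$, and the distance on $H^n$ is given by $\cosh d(x,y)=-x\cdot y$.

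A spatially compact Milne universe is the quotient of the cone by a discrete torsion-free group $\Gamma\subset O^+(1,n)$ for which $\Sigma=H^n/\Gamma$ is compact. For $n=1$, $\Gamma$ is generated by a boost, whose rapidity $\xi$ is the size parameter of [10].

### B. Inertial Observers

An inertial worldline lifts to $X(\tau)=X_0+\tau u$, with $u\in H^n$. Let $t_0$ be the cosmological time and $v\in[0,1)$ the peculiar speed at $\tau=0$. Then

$$
t(\tau)^2=(\tau+a_+)(\tau+a_-),\qquad a_\pm=t_0\sqrt{\frac{1\pm v}{1\mp v}},\tag{II.1}
$$

and $\tau$ ranges over $J=(-a_-,\infty)$. Knowing $a_\pm$ is equivalent to knowing $t_0$ and $v$.

If $v=0$, the observer stays at the point $u\in H^n$. If $v>0$, there are unique future null vectors $l_\pm$, with $2\,l_+\cdot l_-=-1$, such that

$$
X(\tau)=(\tau+a_-)l_++(\tau+a_+)l_-=t(\tau)\,x(s),\tag{II.2}
$$

where $x(s)=e^sl_++e^{-s}l_-$ and $e^{2s}=(\tau+a_-)/(\tau+a_+)$. We call the complete geodesic $x(\mathbb R)$ the *track*.

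For $n\ge2$, we call the track *spanning* if some bounded subset of $Y=\Gamma x(\mathbb R)$ is not contained in finitely many hyperplanes of $H^n$. In particular, a track that is dense in $\Sigma$ is spanning.

At every event, almost every direction of motion gives a spanning track. Indeed, by ergodicity of the geodesic flow [21], almost every ray has all its tails dense in $\Sigma$. This property depends only on the ray's endpoint at infinity, because rays with a common endpoint approach each other. By Fubini's theorem it holds for almost every endpoint.

For $n\ge3$, local rigidity implies that $\Gamma$ is conjugate to a group of matrices over the field $\mathbb A$ of real algebraic numbers [22]. In such a frame, we call $u\in H^n$ *generic* if no nonzero homogeneous quartic polynomial over $\mathbb A$ vanishes at $u$. By squaring, the same then holds for quadratic forms. The non-generic points form a countable union of proper algebraic subsets, which has measure zero.

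### C. A Classical Echo Experiment

Light emitted at $\tau'$ can return at $\tau$, in the homotopy class $\gamma\in\Gamma$, only if the *echo polynomial*

$$
\sigma_\gamma(\tau,\tau')=\bigl(X(\tau)-\gamma X(\tau')\bigr)^2=-t(\tau)^2-t(\tau')^2-2X(\tau)\cdot\gamma X(\tau')\tag{II.3}
$$

vanishes. A twisted field attaches a sign $\epsilon(\gamma)$ to this echo, where $\epsilon:\Gamma\to\{\pm1\}$ is a homomorphism. The observer does not see the labels $\gamma$, and echoes of opposite sign may cancel. We therefore define the *echo weights*

$$
N(\sigma)=\sum_{\gamma:\ \sigma_\gamma=\sigma}\epsilon(\gamma),\tag{II.4}
$$

where $\sigma$ ranges over polynomials in two variables. Each sum is finite, since $\Gamma$ is discrete.

We call two experiments *equivalent* if an element of $O^+(1,n)$ conjugates $\tilde\Gamma$ to $\Gamma$, carries $\tilde\epsilon$ to $\epsilon$, and maps $\tilde X(\tau)$ to $X(\tau)$ for all $\tau$.

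**Proposition 1.** *Let $n\ge2$ and $N=\tilde N$. Then $a_\pm=\tilde a_\pm$. The experiments are equivalent if the first has a spanning track, or if $n\ge3$ and the first is comoving at a generic point.*

The three assertions are proved in appendices A, B and C respectively.

## III. Quantum Field Theory

### A. The Field and Its States

Let $\phi$ be a real Klein-Gordon field of mass $m\ge0$, with $\phi(\gamma X)=\epsilon(\gamma)\phi(X)$. In a Hadamard state, the pull-back

$$
G(\tau,\tau')=\langle\phi(X(\tau))\,\phi(X(\tau'))\rangle\tag{III.1}
$$

is a distribution on $J\times J$ [23]. Its antisymmetric part does not depend on the state. For $\tau>\tau'$ it is the locally finite image sum

$$
G(\tau,\tau')-G(\tau',\tau)=-i\sum_{\gamma\in\Gamma}\epsilon(\gamma)\,R\bigl(X(\tau)-\gamma X(\tau')\bigr).\tag{III.2}
$$

Here $R$ is the Minkowski retarded Green's function, given away from the origin by

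$$
R(Z)=\frac{\Theta(Z^0)}{2\pi^\rho}\sum_{k\ge0}\frac{(-m^2/4)^k}{k!}\,h_{k-\rho}(-Z\cdot Z).\tag{III.3}
$$

The distribution $h_\alpha(y)=y_+^\alpha/\alpha!$ is defined for all $\alpha$ by analytic continuation, so that $h_0=\Theta$ and $h_{-1}=\delta$.

We call a Hadamard state *admissible* if, near every point of $J\times J$, $G$ is the boundary value of a function that is holomorphic for small $\operatorname{Im}\tau<0<\operatorname{Im}\tau'$ and grows at most like an inverse power of the imaginary parts. This is the usual $i\varepsilon$ prescription, imposed locally. Two large classes of states are admissible.

1. **Analytic Hadamard states** [12]. These exist on every analytic globally hyperbolic spacetime with an analytic spacelike Cauchy surface [24], and hence here for every mass. The analytic wave front set of the two-point function consists of pairs of nonzero null covectors of opposite time orientation. Its pull-back to the worldline therefore lies in one open quadrant. Admissibility follows from Theorems 8.5.1 and 8.4.15 of [25].

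2. **The conformal vacuum** for $m=0$, with the finitely many non-oscillatory modes in any state with finite second moments. This is shown in appendix D, and it covers all the states used in [10].

### B. Detector

The detector is a pointlike two-level system with gap $\omega$, coupled linearly to $\phi$. At leading order in the coupling, its transition probability is a known multiple of

$$
\mathcal F(\omega,T)=\int d\tau\,d\tau'\,\chi(\tau/T)\,\chi(\tau'/T)\,e^{-i\omega(\tau-\tau')}\,G(\tau,\tau').\tag{III.4}
$$

Here $T$ is the duration. The profile $\chi$ is any fixed nonzero real smooth function supported in $[0,1]$. For $n=1$, where $G$ is locally integrable, we also allow the sharp switching $\chi=\mathbf 1_{[0,1]}$ of [10].

## IV. Reconstruction in Any Dimension

### A. Main Result

**Theorem 1.** *Consider two experiments with the same $n$ and $\chi$. Each has its own compact Milne universe, inertial worldline, mass, twisting and admissible state. Suppose that*

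$$
\mathcal F(\omega,T_k)=\tilde{\mathcal F}(\omega,T_k)
$$

*for all $\omega$ in an open interval and for a sequence of durations $T_k\to0$. Then $t_0=\tilde t_0$ and $v=\tilde v$. The experiments are equivalent if the first satisfies any one of the following:*

- *(a) $n=1$;*
- *(b) $n\ge2$, $v>0$ and the track is spanning;*
- *(c) $n\ge3$, $v=0$ and the detector's position is generic.*

Nothing generic is assumed of the second experiment. The interval of gaps may consist of excitations only.

### B. From the Response to the Wightman Function

Set $D=G-\tilde G$, $z=\tau-\tau'$ and $w=(\tau+\tau')/2$. The response is the Fourier transform of a compactly supported distribution in $z$, so it is entire in $\omega$. The hypothesis therefore gives, for each $T=T_k$,

$$
\int dw\,\chi\!\left(\frac{w+z/2}{T}\right)\chi\!\left(\frac{w-z/2}{T}\right)D(w+z/2,\,w-z/2)=0.\tag{IV.1}
$$

Near $(0,0)$, only $\gamma=1$ contributes to either commutator. The antisymmetric part of $D$ there is hence a distribution $C(z)$ in $z$ alone. For small $T$, the odd part of (IV.1) says that $C(z)$ times the autocorrelation of the switching function vanishes. The autocorrelation is positive near $z=0$, so $D$ is symmetric near $(0,0)$.

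By admissibility, $D$ is a boundary value from $\operatorname{Im}\tau<0<\operatorname{Im}\tau'$. By symmetry, it is also a boundary value from the opposite wedge. The edge-of-the-wedge theorem [26] shows that $D$ is real analytic near $(0,0)$.

Suppose its Taylor series is nonzero, with lowest homogeneous term $\sum_jc_jw^jz^{p-j}$. Rescale $w$ and $z$ by $T$ in (IV.1), divide by $T^{p+1}$, and let $T\to0$. This gives

$$
\sum_jc_jz^{p-j}\,m_j(z)=0,\qquad m_j(z)=\int dw\,w^j\chi(w+z/2)\,\chi(w-z/2).\tag{IV.2}
$$

Each $m_j$ is continuous, and $m_j(0)>0$ because $\chi$ is supported in $[0,1]$. Take the largest $j$ with $c_j\ne0$, divide by $z^{p-j}$, and let $z\to0$. We obtain $c_jm_j(0)=0$, a contradiction. Thus $D$ vanishes near $(0,0)$.

A function holomorphic in a connected local wedge vanishes identically if its boundary value vanishes on an open set [26]. The set of points near which $D$ vanishes is therefore closed as well as open. It follows that

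$$
G=\tilde G\quad\text{on } I\times I,\qquad I=J\cap\tilde J.\tag{IV.3}
$$

In particular, the two image sums (III.2) agree for all $\tau>\tau'$ in the half-line $I$. The states play no further role.

### C. From the Wightman Function to the Echoes

Let first $n=1$. Then (II.2) holds also for $v=0$, and $l_\pm$ are eigenvectors of the boost. The function $R$ jumps by $1/2$ across the light cone. Hence (III.2) is discontinuous precisely on the lines

$$
\tau+a_\pm=e^{k\xi}(\tau'+a_\pm),\qquad k=1,2,\dots\tag{IV.4}
$$

The jump is $-i\epsilon^k/2$, where $\epsilon$ now denotes the sign of the generator, and it is doubled if $a_+=a_-$.

The least slope gives $\xi$. The lines with this slope, when extended, meet the diagonal at $-a_\pm$, and the sign of their jump gives $\epsilon$. The group $O^+(1,1)$ normalises $\Gamma$ and acts transitively on the pairs $(l_+,l_-)$. This proves (a).

Now let $n\ge2$. For $\gamma\ne1$, write

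$$
\sigma_\gamma(\tau,\tau')=r(\tau')^2-\bigl(\tau-b(\tau')\bigr)^2,\tag{IV.5}
$$

where $b$ and $r$ are the time and the distance of the event $\gamma X(\tau')$ in the detector's rest frame. With $d=d(u,\gamma u)>0$, the function $b$ is affine with slope $\cosh d$, and $r^2$ is quadratic with leading coefficient $\sinh^2d$.

We have $r>0$ on $J$. Indeed, $X(\tau)=\gamma X(\tau')$ would force $t(\tau)=t(\tau')$, hence $\tau=\tau'$, and $\gamma$ would have a fixed point in $H^n$.

By (III.3), at fixed $\tau'$ the term of $\gamma$ in (III.2) is singular only at the return time $\tau=e_\sigma(\tau'):=b+r$. Its leading singularity is

$$
-\tfrac i2\,\epsilon(\gamma)\,(2\pi r)^{-\rho}\,h_{-\rho}(\tau-e_\sigma),\tag{IV.6}
$$

whatever the mass.

The two experiments supply countably many functions $e_\sigma$, all real analytic on $I$. Outside a countable set of $\tau'$, distinct functions therefore take distinct values. Comparing leading singularities, and using continuity in $\tau'$, we find for each such function $e$ that

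$$
\sum_{\sigma:\ e_\sigma=e}\bigl(N(\sigma)-\tilde N(\sigma)\bigr)\,r_\sigma(\tau')^{-\rho}=0\quad\text{on } I.\tag{IV.7}
$$

The sum is finite. If it has one term, then $N(\sigma)=\tilde N(\sigma)$.

Suppose two distinct polynomials share $e$. Then $r_1-r_2=b_2-b_1$ is a nonzero polynomial, so $r_1+r_2=(r_1^2-r_2^2)/(b_2-b_1)$ is rational. Each $r_i$ is thus rational with a quadratic square, and hence affine. The slope of $e$ is then $\cosh d+\sinh d$, which fixes $d$.

In this case all terms of (IV.7) have $r_\sigma=(\tau'-z_\sigma)\sinh d$, with a common $d$ and distinct $z_\sigma$. Since $\rho>0$, the functions $(\tau'-z_\sigma)^{-\rho}$ have distinct singular points and are linearly independent. So again $N(\sigma)=\tilde N(\sigma)$.

The polynomial of $\gamma=1$ has weight one in both experiments. Thus $N=\tilde N$, and Proposition 1 completes the proof of Theorem 1. ∎

### D. Two Counterexamples

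**Exceptional worldlines exist.** We use the colouring construction of hyperbolic manifolds [27]. Let $r_1,\dots,r_{12}$ be the reflections in the faces of a right-angled dodecahedron in $H^3$, with face 11 opposite face 12. Define two homomorphisms from the reflection group to $\mathbb Z_2^{11}$, with basis $e_i$, by

$$
\varphi(r_i)=\tilde\varphi(r_i)=e_i\ \ (i\le11),\qquad\varphi(r_{12})=e_{11},\qquad\tilde\varphi(r_{12})=e_{11}+e_1.\tag{IV.8}
$$

Both are injective on every vertex stabiliser. Their kernels $\Gamma$ and $\tilde\Gamma$ are therefore torsion-free and cocompact. The group $\Gamma$ contains only words of even length, whereas $r_1r_{11}r_{12}\in\tilde\Gamma$. Hence $\Sigma$ is orientable and $\tilde\Sigma$ is not.

The two homomorphisms agree modulo $e_1$, so $\Gamma\cup\Gamma r_1=\tilde\Gamma\cup\tilde\Gamma r_1$. It follows that $\Gamma y=\tilde\Gamma y$ for every $y$ in the mirror plane of $r_1$. By the method of images, the two heat kernels agree for pairs of points in this plane. So do the kernels of all the spectral projections.

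Take the massless untwisted field in the conformal vacuum. For the non-oscillatory modes, choose mode functions by a common rule that depends only on the eigenvalue. Then $G=\tilde G$ on every worldline in the mirror, comoving or not. Such a detector cannot tell whether space is orientable, however long it operates.

**The Hadamard condition alone is insufficient.** We use the domination of smooth kernels by positive ones, as in [28, 29]. Take any two experiments with equal masses and with Hadamard two-point functions $W$ and $\tilde W$. Identify small causal diamonds $O$ around the switch-on events so that the worldlines match.

On $O$, the difference $W-\tilde W$ is a smooth real symmetric bisolution. On a smaller diamond it therefore equals $(E\otimes E)q$, where $E$ is the causal propagator and $q\in C_0^\infty(O\times O)$ is real and symmetric.

Expand $q=\sum q_{ij}f_i\otimes f_j$ in cut-off real Fourier modes, with rapidly decreasing coefficients, and set

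$$
q_-=\sum_{i,j}|q_{ij}|\,f_i\otimes f_i,\qquad q_+=q+q_-.\tag{IV.9}
$$

Both kernels are smooth and positive semidefinite, the second by diagonal dominance. Then $W+(E\otimes E)q_-$ and $\tilde W+(\tilde E\otimes\tilde E)q_+$ define Hadamard states that agree on the smaller diamond. Their responses agree for all small $T$.

## V. Explicit Results in 1+1 Dimensions

We now adopt the setting of [10], with $n=1$, $m=0$, sharp switching and the conformal vacuum. The oscillator modes contribute

$$
G_{\rm osc}=\sum_\pm S(\Delta_\pm),\qquad\Delta_\pm=\ln\frac{\tau+a_\pm}{\tau'+a_\pm},\qquad S(\Delta)=\sum_{k\ge1}\frac{e^{-iM_k\Delta/\xi}}{2M_k},\tag{V.1}
$$

where $M_k=(2k-1)\pi$ for the twisted field and $M_k=2k\pi$ for the untwisted field. Summing the geometric series gives

$$
S'(\Delta)=-\frac1{4\xi}\times\begin{cases}\csc(\pi\Delta/\xi)&\text{twisted},\\ \cot(\pi\Delta/\xi)-i&\text{untwisted}.\end{cases}\tag{V.2}
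$$

The untwisted field also has the zero mode contribution

$$
G_{\rm zm}=c_0+c_1(\eta+\eta')+c_2\eta\eta'-\frac{i}{2\xi}(\eta-\eta'),\tag{V.3}
$$

where $\eta=\ln(t/t_0)$ and $c_0,c_1,c_2$ are the real second moments of the zero mode state.

### A. A Single Gap

For the twisted field, and before any echo returns,

$$
G=-\frac1{4\pi}\sum_\pm\ln\left|\tan\frac{\pi\Delta_\pm}{2\xi}\right|-\frac i4\operatorname{sgn}z.\tag{V.4}
$$

Let $\ell=\xi t_0$ be the circumference at switch-on, and set

$$
p=a_+^{-1}+a_-^{-1}=\frac{2}{t_0\sqrt{1-v^2}},\qquad p_2=a_+^{-2}+a_-^{-2}=p^2-\frac{2\xi^2}{\ell^2}.
$$

Since $\Delta_\pm=2\operatorname{artanh}[z/(2w+2a_\pm)]$, on $[0,T]^2$ we have

$$
4\pi\operatorname{Re}G=2\ln\frac{2\ell}{\pi|z|}+pw-\frac{p_2w^2}{2}-\frac{p_2z^2}{12}\left(1+\frac{\pi^2}{\xi^2}\right)+O(T^3).\tag{V.5}
$$

The averages of $w$, $w^2$, $|z|$ and $z^2$ over this square are $T/2$, $7T^2/24$, $T/3$ and $T^2/6$. Those of $\ln(|z|/T)$ and $z^2\ln(|z|/T)$ are $-3/2$ and $-7T^2/72$. With $L=\ln(2\ell/\pi T)$, we obtain at any fixed gap

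$$
\frac{4\pi\mathcal F}{T^2}=2L+3+\left(\frac p2-\frac{\pi\omega}3\right)T-\frac{c+2\omega^2(12L+7)}{144}\,T^2+O(T^3L),\tag{V.6}
$$

where $c=p_2(23+2\pi^2/\xi^2)$.

The first three orders of (V.6) give $\ell$, $p$ and $c$ in turn. With $B=(c-23p^2)\ell^2+4\pi^2$, the definition of $c$ becomes

$$
46\,\xi^4+B\xi^2-2\pi^2p^2\ell^2=0.
$$

This has exactly one positive root in $\xi^2$. Therefore

$$
\xi^2=\frac{\sqrt{B^2+368\pi^2p^2\ell^2}-B}{92},\qquad t_0=\frac\ell\xi,\qquad v=\sqrt{1-\frac{4}{p^2t_0^2}}.\tag{V.7}
$$

These are local counterparts of the classical circumnavigation formulas (II.3) of [10]. The sign of the velocity cannot be recovered, since a spatial reflection reverses it.

### B. A Single Duration

**Theorem 2.** *In the setting of this section, fix any $T>0$. The function $\omega\mapsto\mathcal F(\omega,T)$ on any open interval determines $\xi$, $t_0$, $v$ and the twisting. For the untwisted field it also determines $c_0$, $c_1$ and $c_2$.*

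*Proof.* By analyticity in $\omega$ and Fourier inversion, the data determine

$$
A(z)=\int_0^{T-z}G(\tau'+z,\tau')\,d\tau'\tag{V.8}
$$

for small $z>0$.

Let $T_\pm=T+a_\pm$, and let $\Phi$ satisfy $\Phi'(y)=S(\ln(1+1/y))$. Each term of (V.1) contributes $z[\Phi(T_\pm/z-1)-\Phi(a_\pm/z)]$ to $A$. Differentiating twice gives

$$
zA_{\rm osc}''=\sum_\pm\left[\frac{a_\pm}{a_\pm+z}\,S'\!\left(\ln\frac{a_\pm+z}{a_\pm}\right)-\frac{T_\pm}{T_\pm-z}\,S'\!\left(\ln\frac{T_\pm}{T_\pm-z}\right)\right].\tag{V.9}
$$

The zero mode contributes a linear combination of integrals

$$
\int_0^{T-z}\ln^i(\tau'+z+a)\,\ln^j(\tau'+a')\,d\tau',
$$

with $i,j\in\{0,1\}$ and $a,a'\in\{a_+,a_-\}$. Differentiating twice and integrating by parts shows that $A_{\rm zm}''$ is built from rational functions and logarithms of affine functions. It has finitely many singular points, all of them real.

Thus $A''$ continues uniquely to $\operatorname{Im}z<0$. By (V.2), all but finitely many of its singularities on the positive real axis are among the points

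$$
a_\pm(e^{k\xi}-1),\qquad T_\pm(1-e^{-k\xi}),\qquad k\ge1.
$$

For large $k$, the pole at $z_k=T_\pm(1-e^{-k\xi})$ meets no other family, and its residue is $\epsilon^kT_\pm/(4\pi z_k)$. If $v=0$, the $+$ and $-$ families coincide and their residues add.

The singularities therefore accumulate exactly at $T_\pm$, which gives $t_0$ and $v$. The rate of accumulation gives $\xi$, and the signs of the residues give $\epsilon$.

It remains to find $c_0,c_1,c_2$. The oscillator part is now known, and hence so is

$$
\frac{A_{\rm zm}(z)}{T-z}=\int_0^1G_{\rm zm}\bigl(Ty+z(1-y),\,(T-z)y\bigr)\,dy
$$

in the lower half-plane. Put $z=-it_0e^{\kappa}$ and let $\kappa\to\infty$. Both $\eta$ and $\eta'$ equal $\kappa+O(1+|\ln y(1-y)|)$. A change in the moments that leaves $A_{\rm zm}$ unchanged must then have $\delta c_2=0$ at order $\kappa^2$, next $\delta c_1=0$ at order $\kappa$, and finally $\delta c_0=0$. ∎

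## VI. Summary and discussion

We have strengthened the sensitivity found in [10] to unique determination, and extended it to all dimensions, all masses and unknown admissible states. In $3+1$ dimensions, almost every inertial detector identifies the closed hyperbolic three-manifold in which it moves, together with its own position and velocity. In particular, it distinguishes isospectral universes.

Appendix C also gives a purely geometric result. For $n\ge3$, the set of lengths of geodesic loops at one generic point determines a closed hyperbolic $n$-manifold among all such manifolds.

The theorems concern exact leading-order probabilities, and they compare Milne quotients with one another. They give no estimate of the accuracy that an experiment would need. Since the proof uses analytic continuation, the reconstruction should be expected to be sensitive to noise. For comoving detectors in $2+1$ dimensions we have determined only the age and the speed, because appendix C relies on rigidity. That case remains open, as does a classification of all exceptional worldlines.

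## Appendix A: Age and Peculiar Speed

In appendices A–C we assume $n\ge2$ and $N=\tilde N$. Fix $\varrho>0$ such that every nontrivial element of $\Gamma$ or $\tilde\Gamma$ moves every point of $H^n$ by more than $2\varrho$. For given $y,y'$, at most one element $\gamma$ of each group then has $d(y,\gamma y')\le\varrho$.

Let $K=[-a_+,-a_-]$, and extend $X(\tau)$ to all real $\tau$. For $\tau$ and $\tau'$ on the same side of $K$,

$$
\sigma_\gamma(\tau,\tau')=-t^2-t'^2+2tt'\cosh d(x,\gamma x'),\tag{A.1}
$$

where $t>0$ is given by (II.1) and $x=\pm X/t\in H^n$.

Call $\tau_*\in\mathbb R$ *critical* if, for every neighbourhood $U$ of $(\tau_*,\tau_*)$, infinitely many polynomials with $N(\sigma)\ne0$ satisfy $|\sigma|<1$ somewhere in $U$. This notion depends only on $N$. By (A.1) and discreteness, no point outside $K$ is critical.

If $v>0$, both endpoints of $K$ are critical. As $\tau$ approaches either endpoint from outside $K$, we have $t\to0$ and $x=x(s)$ with $|s|\to\infty$. Since $\Sigma$ is compact, we can choose $\tau_k$ tending to that endpoint, and $\gamma_k\in\Gamma$, such that

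$$
d\bigl(x(s_k),\gamma_kx(s_{k+1})\bigr)<\varrho,\qquad|s_{k+1}|-|s_k|\to\infty.\tag{A.2}
$$

Then $\sigma_{\gamma_k}(\tau_k,\tau_{k+1})\to0$. By the choice of $\varrho$, no other element has the same polynomial as $\gamma_k$, so $N(\sigma_{\gamma_k})=\pm1$. Moreover

$$
d\bigl(x(0),\gamma_kx(0)\bigr)\ge|s_{k+1}|-|s_k|-\varrho\to\infty,
$$

so infinitely many of these polynomials are distinct.

Hence $v>0$ implies $K\subset\tilde K$. Then $\tilde v>0$, and the reverse inclusion follows. The case $\tilde v>0$ is symmetric.

If $v=\tilde v=0$, then

$$
\sigma_\gamma(\tau,\tau)=2\bigl(\cosh d(u,\gamma u)-1\bigr)(\tau+t_0)^2.
$$

Any $\gamma\ne1$ with $N(\sigma_\gamma)\neq0$ therefore fixes $t_0$. Such a $\gamma$ exists. Otherwise all nontrivial images would cancel in the twisted heat kernel of $\Sigma$ at $(u,u)$, which would then equal that of $H^n$. This is impossible, because the former is the Laplace transform of a discrete measure and the latter that of a nonzero absolutely continuous measure. ∎

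## Appendix B: Moving Detectors

Suppose the first track is spanning. By appendix A, $\tilde a_\pm=a_\pm$, and these two numbers are distinct. By (II.2) and (II.3), the polynomial $\sigma_\gamma$ then determines the four products of $l_\pm$ with $\gamma l_\pm$. It hence determines $d(x(s),\gamma x(s'))$ for all real $s,s'$. The signed measures

$$
\mu_{s,s'}=\sum_{\gamma\in\Gamma}\epsilon(\gamma)\,\delta_{d(x(s),\gamma x(s'))}\tag{B.1}
$$

are therefore the same in the two experiments. Each has at most one atom in $[0,\varrho]$, and no cancellation occurs there.

*Aligning the experiments.* By the spanning property, there is an open ball $\mathcal B$ of radius $\varrho/4$ such that $Y\cap\mathcal B$ is not contained in finitely many hyperplanes. Choose inductively points $y_j=\gamma_jx(s_j)\in\mathcal B$, $j=1,2,\dots$, any $n+1$ of which are linearly independent. Translating $\mathcal B$ by an element of $\Gamma$, we may take $\gamma_1=1$.

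The short atom of $\mu_{s_1,s_j}$ gives a unique $\tilde\gamma_j\in\tilde\Gamma$ such that $\tilde y_j=\tilde\gamma_j\tilde x(s_j)$ satisfies

$$
d(\tilde x(s_1),\tilde y_j)=d(y_1,y_j)<\varrho/2,\qquad\tilde\epsilon(\tilde\gamma_j)=\epsilon(\gamma_j).\tag{B.2}
$$

Both $d(y_j,y_k)$ and $d(\tilde y_j,\tilde y_k)$ are less than $\varrho$. Each is thus the position of the short atom of $\mu_{s_j,s_k}$, so they are equal.

The two sequences have the same Gram matrix, and the first spans $\mathbb R^{1,n}$. An element of $O^+(1,n)$ therefore maps every $\tilde y_j$ to $y_j$. We apply it to the second experiment. Equations (B.1) and (B.2) then give, for all $j,k$,

$$
\sum_{\gamma\in\Gamma}\epsilon(\gamma)\,\delta_{d(y_j,\gamma y_k)}=\sum_{\gamma\in\tilde\Gamma}\tilde\epsilon(\gamma)\,\delta_{d(y_j,\gamma y_k)}.\tag{B.3}
$$

*Identifying the groups.* Fix $\beta\in\Gamma\cup\tilde\Gamma$. If $d(y_j,\gamma y_k)=d(y_j,\beta y_k)$ for some $j,k$, then

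$$
d(y_1,\gamma y_1)\le d(y_1,\beta y_1)+2\varrho.
$$

Only finitely many $\gamma\ne\beta$ in $\Gamma\cup\tilde\Gamma$ satisfy this bound. A proper linear subspace contains at most $n$ of our points. We can therefore choose $k$ with $(\gamma-\beta)y_k\ne0$ for all these $\gamma$, and then $j$ with $y_j\cdot(\gamma-\beta)y_k\ne0$ for all of them.

For this pair, only $\beta$ contributes to the atom of (B.3) at $d(y_j,\beta y_k)$. Thus $\beta$ belongs to both groups, and $\epsilon(\beta)=\tilde\epsilon(\beta)$.

*Identifying the worldlines.* For $s$ near $s_1$, the short atom of $\mu_{s_j,s}$ gives $d(y_j,x(s))=d(y_j,\tilde x(s))$ for every $j$. Hence $x(s)=\tilde x(s)$ near $s_1$. It follows that $l_\pm=\tilde l_\pm$, and so $X=\tilde X$. ∎

## Appendix C: Comoving Detectors

Let $n\ge3$ and $v=0$, with $u$ generic. By appendix A, $\tilde v=0$ and $\tilde t_0=t_0$. We take both groups to have entries in $\mathbb A$.

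Define the quadratic forms $Q_\gamma(y)=-y\cdot\gamma y$. The hypothesis $N=\tilde N$ becomes

$$
\sum_{\gamma\in\Gamma}\epsilon(\gamma)\,\delta_{Q_\gamma(u)}=\sum_{\gamma\in\tilde\Gamma}\tilde\epsilon(\gamma)\,\delta_{Q_\gamma(\tilde u)}.\tag{C.1}
$$

We use two standard facts. Every $\gamma\ne1$ translates along an axis, by a length $\ell_\gamma>0$. The ordered pairs of endpoints of these axes are dense among all pairs of points at infinity [30].

*Absence of cancellations.* The form $Q_\gamma$ determines $\gamma+\gamma^{-1}$. The largest eigenvalue of this matrix is $2\cosh\ell_\gamma$, and its eigenspace is the plane spanned by the axis. So $Q_\gamma=Q_\beta$ implies that $\beta^{-1}\gamma$ or $\beta\gamma$ fixes the axis pointwise. Within $\Gamma$, this means $\beta=\gamma^{\pm1}$.

By genericity, distinct forms over $\mathbb A$ take distinct values at $u$. Each $\gamma\ne1$ therefore gives an atom of weight $2\epsilon(\gamma)$ on the left of (C.1). Consequently every $Q_\gamma(u)$ equals $Q_\beta(\tilde u)$ for some $\beta\in\tilde\Gamma$.

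*Aligning the experiments.* As $j\to\infty$, the form $e^{-j\ell_\gamma}Q_{\gamma^j}(y)$ tends to a nonzero multiple of $(y\cdot k_+)(y\cdot k_-)$, where the null vectors $k_\pm$ represent the endpoints of the axis. By density, the $Q_\gamma$ span all quadratic forms over $\mathbb R$, and hence over $\mathbb A$.

Each $u^\mu u^\nu$ is thus an $\mathbb A$-linear combination of the products $\tilde u^\alpha\tilde u^\beta$. The $u^\mu u^\nu$ with $\mu\le\nu$ are linearly independent over $\mathbb A$, so these relations can be inverted:

$$
\tilde u^\mu\tilde u^\nu=P^{\mu\nu}(u).\tag{C.2}
$$

Here the $P^{\mu\nu}=P^{\nu\mu}$, for $\mu\le\nu$, are linearly independent quadratic forms over $\mathbb A$.

The quartics $P^{00}P^{\mu\nu}-P^{0\mu}P^{0\nu}$ vanish at $u$, and hence identically. Write $P^{0\mu}=hg^\mu$, where $h$ is the greatest common divisor of the $P^{0\mu}$. Then $P^{\mu\nu}=fg^\mu g^\nu$ with $f=h/g^0$. The products $g^\mu g^\nu$ have no common factor, so $f$ is a polynomial.

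Linear independence excludes constant $g^\mu$. The $g^\mu$ are therefore linear forms, and $f$ is a constant, positive by (C.2). Absorbing $\pm\sqrt f$ gives $\tilde u=gu$ for a matrix $g$ over $\mathbb A$.

The quadratic form $gy\cdot gy-y\cdot y$ vanishes at $u$, and hence identically. Thus $g\in O^+(1,n)$. After conjugating $\tilde\Gamma$ by $g^{-1}$, we have $\tilde u=u$, with both groups still defined over $\mathbb A$.

Neither side of (C.1) now has cancellations. The two groups thus have the same set $\mathcal Q$ of forms $Q_\gamma$, with the same signs.

*Identifying the groups.* Let $\Lambda\subset O^+(1,n)$ be the group of transformations that preserve $\mathcal Q$. It contains $\Gamma$ and $\tilde\Gamma$. The set $\mathcal Q$ is discrete and spans all quadratic forms. An element of $\Lambda$ close to the identity hence fixes every quadratic form, and so is the identity. Thus $\Lambda$ is discrete.

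The set $\mathcal Z\subset H^n$ of points fixed by nontrivial elements of $\Lambda$ is therefore closed, and it is a countable union of proper totally geodesic subspaces. Call a geodesic *good* if it is not contained in $\mathcal Z$. The endpoint pairs of good geodesics form an open dense set.

Suppose $\gamma\in\Gamma$ has a good axis. Choose $\tilde\gamma\in\tilde\Gamma$ with the same form and the same direction of translation. Then $\tilde\gamma^{-1}\gamma\in\Lambda$ fixes the axis pointwise, so it is the identity. Hence $\gamma\in\tilde\Gamma$.

Now let $\beta\in\Gamma$ be arbitrary. By density, there is a $\gamma\in\Gamma$ with repelling and attracting endpoints $(k_-,k_+)$ such that both $(k_-,k_+)$ and $(k_-,\beta k_+)$ bound good geodesics. As $j\to\infty$, the endpoints of the axis of $\beta\gamma^j$ tend to $(k_-,\beta k_+)$. For large $j$, both $\gamma$ and $\beta\gamma^j$ therefore lie in $\tilde\Gamma$, and so does $\beta$.

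By symmetry $\Gamma=\tilde\Gamma$, and the signs in (C.1) give $\epsilon=\tilde\epsilon$. ∎

## Appendix D: Admissibility of the Conformal Vacuum

Let $\psi_j$ be real orthonormal Laplace eigenfunctions on $\Sigma$, twisted by $\epsilon$, with eigenvalues $\lambda_j$. For $\lambda_j>\rho^2$, the massless modes of positive conformal frequency are

$$
U_j=\frac{t^{-\rho}e^{-i\nu_j\eta}}{\sqrt{2\nu_j}}\,\psi_j(x),\qquad\nu_j=\sqrt{\lambda_j-\rho^2},\qquad\eta=\ln(t/t_0).\tag{D.1}
$$

The finitely many other modes add a real analytic function to the two-point function. The state has positive conformal frequency up to this smooth term, so it is Hadamard by the standard wave front set argument [31]. It remains to continue $\sum_jU_j(\tau)\overline{U_j(\tau')}$ to complex times.

Let $\psi$ be a local eigenfunction on $H^n$ with eigenvalue $\lambda$. For a cutoff function $\theta$,

$$
\int|\nabla(\theta\psi)|^2=\int\bigl(\lambda\theta^2+|\nabla\theta|^2\bigr)\psi^2.
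$$

On concentric balls this gives

$$
\|\nabla\psi\|_{L^2(B_{r-\delta})}\le\bigl(\sqrt\lambda+\delta^{-1}\bigr)\|\psi\|_{L^2(B_r)}.\tag{D.2}
$$

Let $V$ be the Killing field of unit-speed translations along the track. It maps eigenfunctions to eigenfunctions, and $|V|\le\cosh r$ on a ball of radius $r$ centred on the track.

Take $r$ below the injectivity radius and apply (D.2) $k$ times, with $\delta=r/2k$. Interior elliptic estimates then give, uniformly in $s$, $j$ and $k$,

$$
\bigl|\partial_s^k\psi_j(x(s))\bigr|\le C_r(1+\lambda_j)^n\Bigl[\bigl(\sqrt{\lambda_j}+2k/r\bigr)\cosh r\Bigr]^k.\tag{D.3}
$$

Given $\kappa>1$, choose $r$ with $\cosh r<\kappa$. The last factor is then at most $(\kappa\sqrt{\lambda_j})^k+(C'k)^k$, with $C'$ independent of $j$ and $k$. Summing the Taylor series shows that $\psi_j(x(s))$ is holomorphic in a strip independent of $j$, where

$$
|\psi_j(x(s))|\le C(1+\lambda_j)^n\,e^{\kappa\sqrt{\lambda_j}\,|\operatorname{Im}s|}.\tag{D.4}
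$$

Fix $\tau_1\in J$. There $d\eta/d\tau>0$, and $ds/d\eta=v_1<1$ is the peculiar speed. Choose $\kappa$ with $\kappa v_1<1$. For $\tau$ near $\tau_1$ with $\operatorname{Im}\tau<0$, the decay of $e^{-i\nu_j\eta}$ outweighs the growth in (D.4), so that

$$
|U_j(\tau)|\le C(1+\lambda_j)^n\,e^{-c\,\nu_j|\operatorname{Im}\tau|}\tag{D.5}
$$

for some $c>0$. For a comoving detector, (D.5) follows from the case $k=0$ of (D.3).

By Weyl's law, $\sum_jU_j(\tau)\overline{U_j(\bar\tau')}$ converges for small $\operatorname{Im}\tau<0<\operatorname{Im}\tau'$, with at most power-law growth. This is the required continuation. ∎

## References

[1] W. G. Unruh, Phys. Rev. D **14**, 870 (1976).

[2] B. S. DeWitt, in *General Relativity: An Einstein Centenary Survey* (Cambridge University Press, 1979).

[3] P. Langlois, Causal particle detectors and topology, arXiv:gr-qc/0510049.

[4] E. Martín-Martínez, A. R. H. Smith and D. R. Terno, Phys. Rev. D **93**, 044001 (2016).

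[5] D.-W. Chiou, Response of the Unruh-DeWitt detector in flat spacetime with a compact dimension, arXiv:1605.06656.

[6] N. Kajuri and S. Siddh, Unruh-DeWitt detector response in toroidal spacetime, arXiv:2604.21118.

[7] K. K. Ng, R. B. Mann and E. Martín-Martínez, arXiv:1706.08978.

[8] D. Bhattacharya, J. Louko and R. B. Mann, Probing hidden topology with quantum detectors, arXiv:2410.13993.

[9] V. Toussaint and J. Louko, Phys. Rev. D **103**, 105011 (2021).

[10] A. S. Wilkinson and J. Louko, Local quantum detection of cosmological expansion: Unruh-DeWitt in spatially compact Milne, arXiv:2407.11860.

[11] M.-F. Vignéras, Ann. Math. **112**, 21 (1980).

[12] A. Strohmaier, R. Verch and M. Wollenberg, J. Math. Phys. **43**, 5514 (2002).

[13] A. Strohmaier and E. Witten, The timelike tube theorem in curved spacetime, arXiv:2303.16380.

[14] M. Lassas and G. Uhlmann, Ann. Sci. Éc. Norm. Supér. **34**, 771 (2001).

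[15] T. R. Perche and E. Martín-Martínez, Phys. Rev. D **105**, 066011 (2022).

[16] M. Cirafici, Observers, local measurements, and topology, arXiv:2607.15007.

[17] M. Nursultanov, L. Oksanen and L. Tzou, Determining Lorentzian manifold from non-linear wave observation at a single point, arXiv:2310.06925.

[18] E. L. Wyman and Y. Xi, Can you hear your location on a manifold?, arXiv:2304.04659.

[19] F. Wang, E. L. Wyman and Y. Xi, Surfaces in which every point sounds the same, arXiv:2307.06224.

[20] X. Wang, E. L. Wyman and Y. Xi, Hearing the shape of a drum by knocking around, arXiv:2407.18797.

[21] E. Hopf, Bull. Amer. Math. Soc. **77**, 863 (1971).

[22] M. S. Raghunathan, *Discrete Subgroups of Lie Groups* (Springer, 1972), Chs. VI and VII.

[23] C. J. Fewster, Class. Quantum Grav. **17**, 1897 (2000).

[24] C. Gérard and M. Wrochna, Commun. Math. Phys. **366**, 29 (2019).

[25] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed. (Springer, 1990).

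[26] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That* (Benjamin, 1964), Sec. 2-5.

[27] A. Yu. Vesnin, Siberian Math. J. **28**, 731 (1987); M. W. Davis and T. Januszkiewicz, Duke Math. J. **62**, 417 (1991).

[28] K. Sanders, On separable states in relativistic quantum field theory, arXiv:2304.03120.

[29] C. J. Fewster and A. Strohmaier, On the construction of Hadamard states from Feynman propagators, arXiv:2510.11492.

[30] P. Eberlein, Ann. Math. **95**, 492 (1972).

[31] H. Sahlmann and R. Verch, Commun. Math. Phys. **214**, 705 (2000).
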